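\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}

\renewcommand\d{\partial}
\renewcommand\o{\omega}
\renewcommand\t{\tau}
\renewcommand\l{\lambda}
\renewcommand\th{\theta}
\renewcommand\O{\Omega}
\newcommand\e{\varepsilon}
\newcommand\g{\gamma}
\newcommand\G{\Gamma}
\newcommand\R{\mathbb R}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cL{\mathcal L}
\newcommand\cN{\mathcal N}
\newcommand\cP{\mathcal P}
\newcommand\cS{\mathcal S}
\newcommand\cT{\mathcal T}
\newcommand\bU{{\bf U}}
\newcommand\bV{{\bf V}}
\newcommand\bZ{{\bf Z}}
\newcommand\bF{{\bf F}}
\newcommand\bM{{\bf M}}
\newcommand\sa{\mathsf a}
\newcommand\sbb{\mathsf b}
\newcommand\sg{\mathsf g}
\newcommand\be{\begin{equation}}
\newcommand\ee{\end{equation}}
\newcommand\bp{\begin{pmatrix}}
\newcommand\ep{\end{pmatrix}}

\newtheorem{theo}{Theorem}[section]
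\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\begin{document}

\title{Order-one instability and sup-norm inflation\\ of WKB solutions with a resonant third harmonic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a system of coupled Klein-Gordon equations, with wavelength $\e$, for which Y.~Lu showed that a third harmonic absent from the data destabilizes the WKB solution. In his result, perturbations of size $\e^K$ grow to almost $\e^{3/4}$, and to almost $\e^{1/4}$ if the solution is assumed to persist. We prove an unconditional instability of order one, for all masses and velocities in the range where the third harmonic is characteristic. At any small fixed time, perturbations of size $\e^K$ can produce a deviation which is bounded below in $L^2$ and arbitrarily large in $L^\infty$. When the fundamental harmonic is non-resonant, we also prove the existence statement left open by Lu and find the sharp instability time.
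\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

We are concerned with the limit $\e\to0$ in semilinear hyperbolic systems
\be\label{sys}
\d_tU+\frac1\e A_0U+A\d_xU=\frac1{\sqrt\e}B(U,U),
\ee
where $A$ is symmetric, $A_0$ is skew-symmetric and $B$ is a symmetric bilinear map. The data have wavelength $O(\e)$ and amplitude $O(1)$, so that standard estimates control the solution only for times $O(\sqrt\e)$. Under a compatibility condition on $B$, WKB approximate solutions of any order nevertheless exist on a time interval independent of $\e$. Resonances decide whether exact solutions follow them.

Lu \cite{Lu} gave an example in which the decisive resonances involve a harmonic created by the nonlinearity. The amplification proved there stops at a positive power of $\e$, and its stronger form is conditional on the existence of the solution. We show that in this example the WKB approximation fails at leading order. Moreover, exact solutions with nearby data admit no uniform $L^\infty$ bound on any fixed time interval.

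\subsection{Klein-Gordon systems}

The system of \cite{Lu}, with unknown $U=(u,v)\in\R^3\times\R^3$ and $x\in\R$, is
\be\label{KG}
\left\{\begin{aligned}
\d_tu+\bp0&\d_x&0\\ \d_x&0&m/\e\\0&-m/\e&0\ep u&=\frac1{\sqrt\e}\bp0\\(u_3+v_3)v_3\\0\ep,\\
\d_tv+\bp0&\th_0\d_x&0\\ \th_0\d_x&0&\o_0/\e\\0&-\o_0/\e&0\ep v&=\frac1{\sqrt\e}\bp0\\ v_2^2-u_2^2\\0\ep .
\end{aligned}\right.
\ee
Here $\o_0>0$ and $m=\alpha_0\o_0$. Throughout the paper,
$$0<\th_0<1,\qquad 0<\alpha_0<3 .$$
The data oscillate like $e^{\pm ikx/\e}$, where $k>0$ and $\o>0$ are defined by
\be\label{ko}
\o^2=\th_0^2k^2+\o_0^2,\qquad (3\o)^2=(3k)^2+m^2 .
\ee
Thus the phase $\th=(kx-\o t)/\e$ is characteristic for $v$, and $3\th$ is characteristic for $u$. The condition $\alpha_0<3$ is exactly the condition for \eqref{ko} to be solvable. Note that $\o>k$.

\subsection{Structure of the paper}

Earlier work is recalled in Section \ref{sec:back} and the method is outlined in Section \ref{sec:ideas}. The results are stated in Section \ref{sec:res}. Section \ref{sec:shadow} constructs an exact solution close to the WKB solution, and Section \ref{sec:proof} proves the two theorems. The appendices deal with the function space, with a $2\times2$ differential system, and with explicit solutions of the three-wave system.

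\subsection{Background}\label{sec:back}

\subsubsection{Transparency and instability}

Joly, M\'etivier and Rauch \cite{JMR} introduced the transparency conditions. The weak one yields WKB solutions, and the strong one yields their stability through a normal form. Lu and Texier \cite{LT} treated systems \eqref{sys} without strong transparency. They defined an index whose positivity implies amplification in time $O(\sqrt\e|\ln\e|)$. Pan \cite{Pan} relaxed their separation hypothesis on the resonances. In these works the deviation reaches a positive power of $\e$, which can be taken arbitrarily small if the solution persists and remains bounded.

For other modulation equations, unstable resonances were shown to cause a failure of the approximation in \cite{SSZ,HS}. In the opposite direction, it is known that analyticity of the envelope can neutralize resonances; see for instance \cite{DHSZ}.

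\subsubsection{The slow instability}

For \eqref{KG} the index of \cite{LT} vanishes, because the third harmonic is zero at $t=0$. This harmonic grows linearly in $t$, and the amplification factor is $\exp(\G t^2/(2\sqrt\e))$, with $\G$ as in \eqref{Gamma} below. The main theorem of \cite{Lu}, stated for $5/2<\alpha_0<3$, concerns a particular perturbation of size $\e^K$ and times $T\e^{1/4}|\ln\e|^{1/2}$. It has two parts.
\begin{itemize}
\item If $K>3/4$ and $T<\sqrt{2(K-3/4)/\G}$, the solution exists. For $T$ near this bound, the $L^2$ deviation exceeds any given power $\e^{\kappa_0}$ with $\kappa_0>3/4$.
\item If $K>1/4$ and the solution is \emph{assumed} to exist for all $T<\sqrt{2(K-1/4)/\G}$, the deviation in $L^2\cap L^\infty$ exceeds any given power $\e^{\kappa_1}$ with $\kappa_1>1/4$.
\end{itemize}
Existence on the longer interval is posed in \cite{Lu} as an open problem. We know of no later improvement for this system.

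\subsection{Beyond the linear stage}\label{sec:ideas}

At time $\t$ the third harmonic has size $\t$. A perturbation is therefore in a linear regime only while it is small compared to $\t$, which explains the exponent $1/4$. To reach a deviation of order one we must work at times of order one, where errors are amplified by $e^{c/\sqrt\e}$. The proof has three steps.

First, no WKB solution of finite order is then accurate enough to serve as a reference. We replace it by an exact solution, obtained from a fixed point in a Gevrey class adapted to $\e$. The use of regularity against resonances is in the spirit of \cite{DHSZ}.

Second, we need solutions of the linearized equation which decay exponentially \emph{backward} in time. The growth rates fill an interval, so the Lyapunov-Perron method has no spectral gap to rely on. We use a threshold rate which increases faster than all the growth rates that it meets. The gain comes from convexity, as in Carleman estimates.

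Third, the nonlinear stage is governed by the three-wave interaction system. We realize solutions of this system which emanate from the constant pump wave as limits of exact solutions of \eqref{KG}. A spatially uniform one gives the $L^2$ deviation. We then show that such solutions can have arbitrarily large amplitude. The explicit formula that we use for them is a classical Darboux dressing of Gram type; see \cite{GM}, and \cite{KRB} for the three-wave system in general.

\section{Description of the results}\label{sec:res}

\subsection{Notations}

Let $h=\sqrt\e$, $D=-i\d_x$, $\cA(\xi)=\xi A-iA_0$ and $\cT=\d_t+i\e^{-1}\cA(\e D)$. Then \eqref{KG} reads $\cT U=h^{-1}B(U,U)$. The Hermitian matrix $\cA(\xi)$ has eigenvalues $\pm\l(\xi),0$ on the $u$ block and $\pm\mu(\xi),0$ on the $v$ block, where
$$\l(\xi)=\sqrt{m^2+\xi^2},\qquad \mu(\xi)=\sqrt{\o_0^2+\th_0^2\xi^2}.$$
We denote them by $\l_\iota(\xi)$, $1\le\iota\le6$, and the rank-one orthogonal eigenprojectors by $\Pi_\iota(\xi)$. These are Lipschitz in $\xi$. A \emph{mode} is a pair $(\iota,\xi)$, and it is a \emph{zero mode} if $\l_\iota\equiv0$. The other modes are identified with the points $z=(\xi,\nu)$ of the hyperbolas
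$$\cC_u=\{\nu^2-\xi^2=m^2\},\qquad \cC_v=\{\nu^2-\th_0^2\xi^2=\o_0^2\},$$
regarded as disjoint sets. The corresponding eigenvectors, of squared length $2$, are
$$\O_u(z)=\Big(\frac\xi\nu,1,\frac{im}\nu,0,0,0\Big),\qquad \O_v(z)=\Big(0,0,0,\frac{\th_0\xi}\nu,1,\frac{i\o_0}\nu\Big).$$
The eigenvectors of the zero modes have vanishing $u_2$ and $v_2$ components. In particular they are orthogonal to the range of $B$. We set $\beta=(k,\o)$, $e_1=\O_v(\beta)$, $e_3=\O_u(3\beta)$, $e_{-p}=\bar e_p$, and $\th_z=(\xi x-\nu t)/\e$.

Let $f^0\in H^\infty(\R)$, $f^0\ne0$. As recalled in Section \ref{sec:wkb}, the system has a formal solution $\sum h^n\bU_n(t,x,\th)$. The $\bU_n$ are real trigonometric polynomials in $\th$ with coefficients in $C^\infty([-T_a,T_a];H^\infty)$, and
$$\bU_0=fe^{i\th}e_1+ge^{3i\th}e_3+{\rm c.c.},\qquad f(0)=f^0,\quad g(0)=0 .$$
Let $U^{(n)}(t,x)$ be the sum of the terms of index at most $n$. The \emph{WKB solution} is $U^a=U^{(2K_a)}$, where $K_a$ is as large as we please. By Lemma \ref{lem:res} below, the equation $\l(\xi+3k)=3\o+\mu(\xi)$ has a unique positive root $\xi_0$. We set
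\be\label{Gamma}
\g(\xi)=\Big(\frac{m\o_0}{6\o\mu(\xi)}\Big)^{1/2},\qquad\g_0=\g(\xi_0),\qquad \G=\g_0|\d_tg(0,\cdot)|_{L^\infty}.
\ee
This is the constant $\G_1$ of \cite{Lu}. It is positive by \eqref{g1}.

Let $W$ be the Wiener algebra, with norm $|w|_W=(2\pi)^{-1}|\hat w|_{L^1}$. Fix $\chi\in C_c^\infty(-1,1)$ with $\sum_{j\in\mathbb Z}\chi(\cdot-j)=1$. For $\ell>0$, let $\chi_j(x)=\chi(x/\ell-j)$ and
\be\label{norm}
\|w\|_\ell=\sup_j|\chi_jw|_W+\Big(\ell\sum_j|\chi_jw|_W^2\Big)^{1/2}.
\ee
We write $\|\cdot\|$ when $\ell=\e^{1/4}$, and $X$ for the associated Banach algebra. Uniformly in $\e$ and $\eta\in\R$,
\be\label{emb}
|w|_{L^2}+|w|_{L^\infty}\le C\|w\|,\qquad \|e^{i\eta x}w\|=\|w\|\le C|w|_{H^1};
\ee
see Appendix \ref{app:X}. Solutions are real and continuous in time with values in $X$.

\subsection{Statement of the results}

The WKB solution is shadowed by an exact solution.

\begin{prop}\label{prop:shadow}
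There is $\t_1>0$ such that, for every $n$ and for $\e$ small enough, \eqref{KG} has a solution $U^e$ on $[0,\t_1]$ with $\sup_t\|U^e-U^{(n)}\|\le C_nh^{n+1}$.
\end{prop}

Other solutions with nearby data behave very differently. In what follows, $U$ is the solution with datum $U^a(0)+\phi$.

\begin{theo}\label{th1}
Let $0<\th_0<1$ and $0<\alpha_0<3$. There are $\t_0,c>0$ with the following property. Let $0<\t\le\t_0$, $M>0$ and $K<K_a+1/2$. For all small enough $\e$, there is $\phi\in C_c^\infty(\R)$ with $\|\phi\|\le\e^K$ such that $U$ exists on $[0,\t]$ and
\be\label{dev}
|(U-U^a)(\t)|_{L^2}\ge c\,\t,\qquad |(U-U^a)(\t)|_{L^\infty}\ge M\t .
\ee
\end{theo}

On the time scale $t_\e=\e^{1/4}|\ln\e|^{1/2}$, we assume that the fundamental harmonic is non-resonant:
\be\label{NR}
\l(\xi+k)>\o+\mu(\xi)\quad\mbox{for all }\xi\in\R .
\ee

\begin{theo}\label{th2}
Assume \eqref{NR}. Let $1/4<K<K_a+1/2$ and $T^*=\sqrt{2(K-1/4)/\G}$.
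\begin{itemize}
\item[\rm(i)] Let $0<T<T^*$ and $\delta,C_0>0$. For $\e$ small enough and every $\phi$ with $\|\phi\|\le C_0\e^K$, the solution exists on $[0,Tt_\e]$ and
$$\sup_{0\le t\le Tt_\e}\|(U-U^a)(t)\|\le\e^{K-\G T^2/2-\delta}.$$
\item[\rm(ii)] Let $T>T^*$. There is $c>0$ such that, for every $M>0$ and every $\t=\t(\e)\ge Tt_\e$ tending to $0$, the conclusion of Theorem \ref{th1} holds for $\e$ small enough.
\end{itemize}
\end{theo}

We add some comments.
\begin{itemize}
\item In Theorem \ref{th1}, $\t$ does not depend on $\e$. The $L^2$ deviation is thus of order one, and the $L^\infty$ deviation is unbounded. A diagonal argument gives perturbations of size $\e^K$ and times $\t_\e\to0$ such that $|U(\t_\e)|_{L^\infty}\to\infty$. The proof also shows that $U(0)$ can be taken within $e^{-c\t^2/\sqrt\e}$ of $U^e(0)$.

\item By \eqref{emb}, Theorem \ref{th2}(i) applies to the perturbation of \cite{Lu}, which is $\e^K$ times a plane wave times a fixed cut-off function. This gives the existence asked for there. Part (ii) shows that $T^*$ is the exact threshold. Before it, every deviation is $o(\e^{1/4})$; after it, $\e^{-1/4}|\ln\e|^{-1/2}|U-U^a|_{L^\infty}$ is unbounded.

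\item Condition \eqref{NR} is implicit in \cite{Lu}, since the list of fundamental resonances in Section 4.1.1 there is complete only if it holds. It does not follow from $5/2<\alpha_0<3$. Indeed it fails at $\xi=-k$ if $2\o\ge m$, which happens for $\th_0$ near $1$. It holds if $m\sqrt{1-\th_0^2}>2\o$, because $\l(\xi)\ge m\sqrt{1-\th_0^2}+\th_0|\xi|$ and $\mu(\xi-k)\le\o+\th_0|\xi|$. This covers $\alpha_0\ge5/2$, $\th_0\le1/2$.

\item We prove nothing on the scale $t_\e$ when \eqref{NR} fails. We give no rate for the growth in $L^\infty$, and we do not claim blow-up for fixed $\e$. Only finitely many derivatives of $f^0$ are used, their number depending on $K_a$.
\end{itemize}

\section{Proof of Proposition \ref{prop:shadow}}\label{sec:shadow}

\subsection{WKB expansion}\label{sec:wkb}

For profiles $\bV(t,x,\th)=\sum_pV_p(t,x)e^{ip\th}$, the system reads
$$\cL\bV=hB(\bV,\bV),\qquad \cL=\cL_0+\e(\d_t+A\d_x),\quad \cL_0=(kA-\o)\d_\th+A_0 .$$
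Call $(p,\iota)$ \emph{characteristic} if $\l_\iota(pk)=p\o$. By \eqref{ko}, the characteristic pairs are the $v$-modes $\pm\beta$, the $u$-modes $\pm3\beta$, and the zero modes with $p=0$. Since $\o>k$, there is $c_0>0$ such that $|\l_\iota(pk)-p\o|\ge4c_0$ for all other pairs.

The formal solution is constructed as in \cite[Section 3]{Lu}, from the equations
$$\cL_0\bU_{n+2}+(\d_t+A\d_x)\bU_n=\sum_{n_1+n_2=n+1}B(\bU_{n_1},\bU_{n_2}).$$
They can be solved with odd harmonics for even $n$ and even harmonics for odd $n$. Non-characteristic components are found by inverting $\cL_0$. The zero modes with $p=0$ neither enter $B$ nor are produced by it. The components along $e_{\pm1},e_{\pm3}$ solve a transport system, which is semilinear for $n=0$ and linear afterwards. This requires no further condition on the parameters.

Let $\varphi=i\o_0f^0/\o$. At $t=0$, the $u_3$ and $v_3$ components of the second harmonic of $\bU_1$ are $9\varphi^2/(5m)$ and $\o^2\varphi^2/(3\o_0^3)$. Projecting the third harmonic of the equation $n=0$ on $e_3$ gives
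\be\label{g1}
\d_tg(0,\cdot)=\Big(\frac9{10m}+\frac{\o^2}{3\o_0^3}\Big)\varphi^3\not\equiv0 .
\ee

\subsection{An approximate inverse}

Let $(\sigma,\eta)$ be dual to $(t,x)\in\R^2$. Let $\Lambda=\e^{-1/5}$ and
$$\varpi(\sigma,\eta)=\exp\Big(\big(\max(|\sigma|,|\eta|)/\Lambda\big)^{3/4}\Big).$$
For $a\in\{0,1,2\}$, set
$$|\bV|_a=\sum_p\Big|\langle\eta\rangle\int\varpi^a|\hat V_p(\sigma,\eta)|\,d\sigma\Big|_{L^2_\eta}.$$
These are algebra norms uniformly in $\e$, since $\varpi$ is submultiplicative and $H^1(\R)$ is an algebra. By the Cauchy-Schwarz inequality,
\be\label{Ea}
\sup_t\sum_p|V_p(t)|_{H^1}\le C|\bV|_0\le C'\sum_p|V_p|_{H^2(\R^2)},\qquad |\bV|_1^2\le|\bV|_0|\bV|_2 .
\ee
Fix $\vartheta\in C_c^\infty(-2,2)$, equal to $1$ on $[-1,1]$ and of Gevrey class $6/5$. The Fourier transforms of $\vartheta$ and $t\vartheta$ are then $O(e^{-c|\sigma|^{5/6}})$. Let $\vartheta_1(t)=\vartheta(t/\t_1)$, with $\t_1\le T_a/4$ to be chosen.

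On the component $\Pi_\iota(pk+\e D)V_p$, the operator $\cL$ is the multiplier $i\e(\sigma+\omega_{p,\iota}(\eta))$, where $\omega_{p,\iota}(\eta)=(\l_\iota(pk+\e\eta)-p\o)/\e$. We define an operator $\mathcal K$ componentwise.

If $(p,\iota)$ is not characteristic, $\mathcal K$ is the inverse multiplier restricted to $\{\e\max(|\sigma|,|\eta|)\le c_0\}$. Its norm is at most $C$.

If $(p,\iota)$ is characteristic, we set
$$\mathcal KF(t)=\e^{-1}\vartheta_1(t)\int_0^te^{-i(t-t')\omega_{p,\iota}(D)}F(t')\,dt'.$$
At spatial frequency $\eta$, this maps $e^{i\sigma t}$ to
$$\e^{-1}t\vartheta_1(t)\int_0^1e^{i(r\sigma-(1-r)\omega_{p,\iota}(\eta))t}\,dr .$$
Here $|\omega_{p,\iota}(\eta)|\le|\eta|$, so the frequency in the last integral is at most $\max(|\sigma|,|\eta|)$. The norm of this part of $\mathcal K$, for $|\cdot|_1$, is therefore at most $C\t_1/\e$ once $\t_1\Lambda\ge1$.

Outside $\{\e\max(|\sigma|,|\eta|)\le c_0\}$ we have $\varpi\ge\exp(c\e^{-3/5})$. Hence
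\be\label{LK}
\sup_{0\le t\le\t_1}\sum_p|(\cL\mathcal K\bF-\bF)_p(t)|_{H^1}\le Ce^{-c\e^{-3/5}}|\bF|_1 .
\ee

\subsection{The exact solution}

Let $N=2n+13$. Multiply $\sum_{n'\le N}h^{n'}\bU_{n'}$ by $\vartheta(2t/T_a)$, and restrict the Fourier transform to $\max(|\sigma|,|\eta|)\le\Lambda$. Call the result $\tilde\bU$. The restriction changes the profile by $O(\e^\infty)$ in every $H^s(\R^2)$. Separating odd and even harmonics, we have
$$|\tilde\bU^{\rm odd}|_1+h^{-1}|\tilde\bU^{\rm even}|_1\le C,$$
with $C$ independent of $N$ and $\t_1$ when $\e$ is small.

Let ${\bf r}=\vartheta_1\big(hB(\tilde\bU,\tilde\bU)-\cL\tilde\bU\big)$. Then $|{\bf r}|_0=O(h^{N+1})$. Also $|{\bf r}|_2=O(1)$, since the factor in parentheses has frequencies at most $2\Lambda$. By \eqref{Ea}, $|{\bf r}|_1=O(h^{n+7})$. We solve
\be\label{fix}
\bZ=\mathcal K\big(hB(2\tilde\bU+\bZ,\bZ)+{\bf r}\big)
\ee
in the norm $|\bZ|_*=|\bZ^{\rm odd}|_1+\sqrt{\t_1}\,h^{-1}|\bZ^{\rm even}|_1$.

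An even harmonic of $B(\cdot,\cdot)$ has no characteristic component. Therefore $\bF=2hB(\tilde\bU,\bZ)$ satisfies
$$\begin{aligned}
|(\mathcal K\bF)^{\rm odd}|_1&\le C(\t_1+\e)\big(|\bZ^{\rm odd}|_1+h^{-1}|\bZ^{\rm even}|_1\big),\\
h^{-1}|(\mathcal K\bF)^{\rm even}|_1&\le C\big(|\bZ^{\rm odd}|_1+h|\bZ^{\rm even}|_1\big).
\end{aligned}$$
The linear part of \eqref{fix} thus has norm at most $C\sqrt{\t_1}$. We fix $\t_1$ so that this is at most $1/2$. For the other terms, the bound $|\mathcal K\bF|_*\le Ch^{-3}|\bF|_1$ suffices. The contraction principle gives a real solution with $|\bZ|_*=O(h^{n+4})$.

Let $V(t,x)=(\tilde\bU+\bZ)(t,x,\th)$. By \eqref{emb}, \eqref{Ea} and \eqref{LK}, on $[0,\t_1]$ we have
$$\|V-U^{(n)}\|\le Ch^{n+1},\qquad \|\cT V-h^{-1}B(V,V)\|\le C\e^{-1}e^{-c\e^{-3/5}}.$$
Let $U^e$ be the solution with datum $V(0)$. By \eqref{group} and Gronwall's lemma, as long as $\|U^e-V\|\le1$ we have
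$$\|U^e-V\|\le C\e^{-1}\exp\big(C\e^{-1/2}-c\e^{-3/5}\big).$$
The right-hand side is $O(\e^\infty)$, so the estimate extends to $[0,\t_1]$. \qed

\section{Proof of Theorems \ref{th1} and \ref{th2}}\label{sec:proof}

\subsection{Preparation}

Let $U^e$ be given by Proposition \ref{prop:shadow} with $n=2K_a$. Then
\be\label{Ue}
\|U^e-U^a\|\le C\e^{K_a+1/2},\qquad \|U^e-U^{(0)}\|\le Ch .
\ee
The function $U=U^e+w$ solves \eqref{KG} if and only if
\be\label{pert}
\cP w=h^{-1}B(w,w),\qquad \cP=\cT-2h^{-1}B(U^e,\cdot).
\ee
We fix $\kappa\in(0,1/10]$ and work on $[0,\t]$, in one of two cases:
\begin{itemize}
\item[(A)] $\t\in(0,\t_0]$ is independent of $\e$;
\item[(B)] condition \eqref{NR} holds, $\t\to0$ and $\t/\sqrt h\to\infty$.
\end{itemize}
The number $\t_0\le\t_1$ depends on $\kappa$ and will be decreased finitely many times. The parameter $\e$ is always chosen last. Constants $c,C$ may depend on $\kappa$, but not on $\e$ or $\t$. Constants denoted $C_*$ may also depend on $\t$ in case (A).

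\subsubsection{Resonances}

A \emph{resonant pair} is a pair $(z_u,z_v)\in\cC_u\times\cC_v$ with $z_u-z_v=p\beta$ and $p\in\{\pm1,\pm3\}$. It is \emph{fundamental} if $|p|=1$. If $|p|=3$, write $z_v=(\xi,\nu_v)$; the pair is \emph{unstable} if $p\nu_v>0$ and \emph{elliptic} if $p\nu_v<0$.

\begin{lem}\label{lem:res}
\begin{itemize}
\item[\rm(a)] Two points of the same hyperbola never differ by $\beta$.
\item[\rm(b)] There are finitely many resonant pairs, and no mode belongs to two of them.
\item[\rm(c)] Under \eqref{NR} there is no fundamental pair, and $\o<m$.
\item[\rm(d)] There are two unstable pairs with $p=3$. They correspond to $\xi=\xi_0>0$ and to $\xi=\xi_0'<-\xi_0$.
\end{itemize}
\end{lem}

\begin{proof}
Let $q_u=\nu^2-\xi^2$ and $q_v=\nu^2-\th_0^2\xi^2$, so that $q_u(\beta)=m^2/9$ and $q_v(\beta)=\o_0^2$. Suppose that $z$ and $z+n\beta$, $n\ne0$, lie on the same hyperbola, with form $q$. Their midpoint $z_0$ is $q$-orthogonal to the timelike vector $\beta$. Hence $q(z_0)\le0$, with equality only if $z_0=0$. Since $q(z)=q(z_0)+n^2q(\beta)/4$, we obtain
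\be\label{chord}
|n|\ge6\ \mbox{ on }\cC_u,\qquad |n|\ge2\ \mbox{ on }\cC_v .
\ee
Equality holds only if the two points are $\pm3\beta$, respectively $\pm\beta$. The two points lie on opposite branches, since a timelike line meets each branch once. This proves (a).

The functions $\pm\l(\xi+pk)\pm\mu(\xi)-p\o$ are analytic and tend to infinity in modulus, so there are finitely many pairs. If $z_v$ belongs to two pairs, then by \eqref{chord} its partners are $\pm3\beta$. Thus $z_v=0$, which is impossible.

Suppose that $z_u$ belongs to two pairs. By symmetry we may assume $z_u=(\xi,\l(\xi))$. Its partners are $z_u-p\beta$ on the upper branch and $z_u-p'\beta$ on the lower one, with $p<p'$. For $n\ge1$ we have
\be\label{sub}
\mu(\xi+nk)\le n\o+\th_0|\xi|<n\o+\l(\xi),
\ee
so $p>0$. Hence $p=1$ and $p'=3$. By \eqref{chord} the partners are $\pm\beta$, so $z_u=2\beta$. But $2\beta\notin\cC_u$. This proves (b).

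For (c), take a fundamental pair with $z_v$ on the upper branch. The case $p=1$ contradicts \eqref{NR}. If $p=-1$, then $z_u$ is not on the upper branch, by \eqref{sub}. It is not on the lower branch either, because $\o=\mu(k)<\mu(\xi)+\l(\xi-k)$. Finally, \eqref{NR} at $\xi=-k$ gives $m>2\o$.

For (d), squaring shows that $\l(\xi+3k)=3\o+\mu(\xi)$ is equivalent to
$$(1-\th_0^2)|\xi|-\frac{\o_0^2+6\o\mu(\xi)}{|\xi|}=-6k\,{\rm sgn}\,\xi .$$
The left-hand side is an increasing function of $|\xi|$, onto $\R$.
\end{proof}

\subsubsection{Space localization}

Let $\ell=L\sqrt h$, where $L\ge1$ is a constant fixed in Section \ref{sec:inv}. The norms $\|\cdot\|_\ell$ and $\|\cdot\|$ are equivalent, with constants depending only on $L$. Let $x_j=j\ell$, and let $\chi_j,\tilde\chi_j$ be the cut-off functions of Appendix \ref{app:X} at scale $\ell$. We freeze the third harmonic, but not the first, and set
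$$\cP_j=\cT-h^{-1}\sum_{p=\pm1,\pm3}f_pe^{ip\th}b_p,\qquad b_p=2B(e_p,\cdot),$$
where $f_1=f(t,x)$, $f_3=g(t,x_j)$ and $f_{-p}=\bar f_p$. Since $g(0)=0$, we have $|\d_xg|\le C\t$. By \eqref{Ue} and \eqref{Wloc}, for $\psi\in\{\chi_j,\tilde\chi_j\}$,
\be\label{loc}
|A\psi'w|_W+|\psi(\cP-\cP_j)w|_W\le\Big(\frac{C(L^{-1}+L\t)}{\sqrt h}+C_L\Big)|w|_W ,
\ee
where $C$ is independent of $L$.

\subsubsection{Normal form reduction}

We follow the principle of \cite{JMR,LT}. In $W$, no regularity of the symbols is needed. Write $b_p=\sum_{\iota,\iota'}\Pi_{\iota'}(\xi+pk)b_p\Pi_\iota(\xi)$. The term with \emph{source} $(\iota,\xi)$ and \emph{target} $(\iota',\xi+pk)$ has phase
$$\varphi_{p\iota\iota'}(\xi)=\l_{\iota'}(\xi+pk)-\l_\iota(\xi)-p\o .$$
The form of $B$ leaves only the following transitions between blocks:
$$|p|=1:\quad u\to u,\ \ v\to u,\ \ v\to v;\qquad\quad |p|=3:\quad v\to u,\ \ u\to v .$$
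A target is never a zero mode, and a zero mode can only be the source of a $u$-mode.

For transitions within one hyperbola, the phase is bounded away from $0$, by Lemma \ref{lem:res}(a) and because $\o>k$. The other phases tend to infinity in modulus and have finitely many zeros. Around each zero we place a closed interval of radius $\delta_0$, which defines a source \emph{window} and a target window in the set of modes. By Lemma \ref{lem:res}(b), windows of different resonant pairs are disjoint if $\delta_0$ is small.

Let $b_p^{\rm res}(\xi)$ be the sum of the terms restricted to their windows. Let $n_p(\xi)$ be the sum of the remaining terms, each divided by $i\varphi_{p\iota\iota'}$. Then $n_p$ is bounded and
$$i\big(\cA(\xi+pk)-p\o\big)n_p-in_p\cA(\xi)=b_p-b_p^{\rm res}.$$
The operator $Q_j=\sum_pf_pe^{ip\th}n_p(\e D)$ is bounded on $W$, and
$$[\cT,hQ_j]=h^{-1}\sum_pf_pe^{ip\th}(b_p-b_p^{\rm res})(\e D)+O(h).$$
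Here and below, $O(\cdot)$ refers to the operator norm on $W$, uniformly in $t$ and $j$.

We split the resonant part as
$$\sum_pf_pe^{ip\th}b_p^{\rm res}(\e D)=\cB_j+\cB_j'.$$
The operator $\cB_j$ contains the two transitions of each unstable or elliptic pair. The operator $\cB_j'$ contains the one-way transitions, which come from fundamental pairs and from zero modes.

Decompose $W=W_1\oplus W_2\oplus W_3$ according to modes. The space $W_1$ corresponds to all zero modes and to the $v$-windows of fundamental pairs, $W_3$ to the windows of unstable pairs, and $W_2$ to the rest. Let $P_2$ be the projector on $W_2$.

The sources of $\cB_j'$ are modes of $W_1$. Its targets are $u$-modes at positive distance from those of $W_3$. For fundamental pairs this is Lemma \ref{lem:res}(b). For zero-mode sources, the target window is centered at a point with $|\nu|\in\{\o,3\o\}$, while $|\nu|>3\o$ for the $u$-mode of an unstable pair. Consequently
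$$|\Pi_{\iota''}(\xi'')\Pi_{\iota'}(\xi')|\le C|\xi''-\xi'|$$
whenever $(\iota',\xi')$ is such a target and $(\iota'',\xi'')$ is a mode of $W_1\oplus W_3$. Since $\d_xf\in W$, it follows that $(1-P_2)\cB_j'=O(\e)$. Altogether,
\be\label{nf}
\cP_j(1+hQ_j)=(1+hQ_j)\cP_j^0+O(1),\qquad \cP_j^0=\cT-h^{-1}\cB_j-\cN_j,
\ee
where $\cN_j=h^{-1}P_2\cB_j'$ maps $W_1$ into $W_2$ and vanishes on $W_2\oplus W_3$. The norm of $\cN_j$ is at most $C_*\t/h$. In case (A) this is clear. In case (B) it holds because, by Lemma \ref{lem:res}(c), $\cB_j'$ contains only terms with $|p|=3$.

\subsubsection{The reduced system}

Consider a pair with $p=3$; those with $p=-3$ are their complex conjugates. Let $(\xi,\nu_v)$ and $(\xi+3k,\nu_u)$ be corresponding modes in its two windows. Denote the Fourier coefficients along $\O_u$ and $\O_v$ by $e^{-3i\o t/\e}y_1$ and $y_2$. The equation $(\cT-h^{-1}\cB_j)w=0$ becomes
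$$\dot y_1+\frac i\e(\nu_u-3\o)y_1=-\frac1h\,\frac{m\o_0}{6\o\nu_v}\,g(t,x_j)y_2,\qquad \dot y_2+\frac i\e\nu_vy_2=-\frac1h\,\overline{g(t,x_j)}\,y_1 .$$
After removal of a common unimodular factor, ${\bf y}=(y_1,-\g(\xi)y_2)$ solves
\be\label{ode}
h\dot{\bf y}=\bM{\bf y},\qquad \bM=\bp i\Delta&\pm q\\ \bar q&-i\Delta\ep,\qquad q(t)=\g(\xi)g(t,x_j).
\ee
Here $\Delta=(\nu_v+3\o-\nu_u)/(2h)$ is a real constant. The sign is $+$ for unstable pairs and $-$ for elliptic pairs.

In the elliptic case $\bM$ is skew-Hermitian. By the triangular structure of $\cN_j$, the propagator of $\cP_j^0$ on $W_1\oplus W_2$ is therefore bounded by
\be\label{neutral}
C\big(1+C_*\t|t-t'|/h\big).
\ee
On $W_3$ we have the family of systems \eqref{ode} with the sign $+$. By Lemma \ref{lem:res}(d), $\g(\xi_0')<\g_0$. We can thus choose $\delta_0$ and $\t_0$ so small that, on $[0,\t]$ and in the unstable windows,
\be\label{q}
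q(0)=0,\qquad |\dot q|^2\le\G^2(1+\kappa^2/16),\qquad |\ddot q|\le C .
\ee

\subsection{Upper bound and existence before the threshold}

For $t,t'\in[0,\t]$, let
$$I(t,t')=\frac\G h\Big|\int_{t'}^t(t''+\kappa\t)\,dt''\Big| .$$

\begin{prop}\label{prop:up}
If $\cP w=0$, then $\|w(t)\|\le C_*e^{I(t,t')}\|w(t')\|$ for all $t,t'\in[0,\t]$.
\end{prop}

\begin{proof}
The Hermitian part of $\bM$ has norm at most $|q|\le\G(t+\kappa\t/2)$. Together with \eqref{neutral}, this bounds the propagator of $\cP_j^0$ on $W$ by
$$C_*\exp\big(I(t,t')-\G\kappa\t|t-t'|/(2h)\big).$$
Let $w_j=(1+hQ_j)^{-1}\chi_jw$. We have $\cP_j\chi_jw=A\chi_j'w+\chi_j(\cP_j-\cP)w$. By \eqref{loc} and \eqref{nf},
$$|\cP_j^0w_j|_W\le C_Lh^{-1/2}|\tilde\chi_jw|_W .$$
Apply Duhamel's formula for each $j$, take the norm in $j$ that appears in \eqref{norm}, and use \eqref{patch}. Gronwall's lemma adds $C_*h^{-1/2}$ to the growth rate. For small $\e$ this is less than $\G\kappa\t/(2h)$.
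\end{proof}

\begin{cor}\label{cor:nl}
Let $t',t_1\in[0,\t]$, in either order. If $\|w(t')\|e^{I(t_1,t')}=o(\t)$, then for small $\e$ the solution of \eqref{pert} exists between $t'$ and $t_1$, and satisfies $\|w(t)\|\le C_*e^{I(t,t')}\|w(t')\|$ there.
\end{cor}

\begin{proof}
Under the bootstrap assumption that the bound holds with twice the constant of Proposition \ref{prop:up}, we have
$$h^{-1}\Big|\int_{t'}^{t}\|w\|\,dt''\Big|\le\frac{C_*}{\G\kappa\t}\,e^{I(t_1,t')}\|w(t')\|=o(1).$$
Duhamel's formula then improves the assumption.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}{\rm(i)}]
We are in case (B), with $\t=Tt_\e$. By \eqref{Ue}, $\|w(0)\|\le C\e^K$. Moreover $e^{I(\t,0)}=\e^{-\G T^2(1/2+\kappa)}$. Choose $\kappa$ such that $K-\G T^2(1/2+\kappa)>1/4$ and $\G T^2\kappa<\delta$. Corollary \ref{cor:nl} and \eqref{Ue} give the result.
\end{proof}

\subsection{A right inverse with backward decay}\label{sec:inv}

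Let $t_0=\kappa\t$. On $[t_0,\t]$, define $\rho>0$ and $\Phi$ by
\be\label{rho}
\rho(t)^2=\G^2\Big(t^2-\frac{\kappa^2}4\t(2\t-t)\Big),\qquad \Phi(t)=\int_t^\t\rho(t')\,dt'.
\ee
The function $\rho$ is increasing, with $|\dot\rho|\le C$, and
\be\label{rho2}
\frac{\G t_0}{\sqrt2}\le\rho\le\G\t\Big(1-\frac{\kappa^2}8\Big),\qquad \Phi(t_0)\ge\frac{\G\t^2}2(1-\kappa)^2 .
\ee
The last bound follows from $\rho(t)\ge\G(t-t_0)$.

\begin{prop}\label{prop:inv}
There is a real linear operator $\mathcal G:L^1([t_0,\t];X)\to C([t_0,\t];X)$ such that $\cP\mathcal GF=F$ and
$$\sup_te^{\Phi(t)/h}\|\mathcal GF(t)\|\le C_*\int_{t_0}^\t e^{\Phi(t)/h}\|F(t)\|\,dt .$$
\end{prop}

\begin{proof}
We first invert $\cP_j^0$ approximately. On $W_1\oplus W_2$ we solve forward from $t_0$, and use \eqref{neutral} together with $\rho\ge c\t$. On $W_3$ we apply Lemma \ref{lem:ode} at each frequency. This gives operators $G_j$ such that
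\be\label{Gj}
e^{\Phi(t)/h}\Big(|G_jF(t)|_W+\t|(\cP_j^0G_j-1)F(t)|_W\Big)\le\int_{t_0}^\t\Theta(t-t')e^{\Phi(t')/h}|F(t')|_W\,dt',
\ee
where $\Theta(t)=Ce^{-c|t|/\sqrt h}+C_*e^{-c\t|t|/h}$. We have $\Theta\le C_*$. For small $\e$ we also have $\int\Theta\le C\sqrt h$, with $C$ independent of $\t$ and $L$.

Now set
$$\mathcal G_0F=\sum_j\tilde\chi_jy_j,\qquad y_j=(1+hQ_j)G_j(1+hQ_j)^{-1}\chi_jF .$$
By \eqref{Gj} and \eqref{patch}, $\mathcal G_0$ satisfies the required estimate. Since $\sum_j\tilde\chi_j\chi_j=1$, the error $\mathcal E=\cP\mathcal G_0-1$ is given by
$$\mathcal EF=\sum_j\Big(\tilde\chi_j(\cP_jy_j-\chi_jF)+A\tilde\chi_j'y_j+\tilde\chi_j(\cP-\cP_j)y_j\Big).$$
We bound the first term by \eqref{nf} and \eqref{Gj}, and the other two by \eqref{loc} and \eqref{Gj}. By \eqref{patch} and Young's inequality, the norm of $\mathcal E$ for $\int e^{\Phi/h}\|\cdot\|_\ell\,dt$ is at most
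$$C\Big(\frac1L+L\t+\frac{\sqrt h}\t\Big)+C_L\sqrt h .$$
Choose $L$ large, then $\t_0$ small, then $\e$ small, so that this is at most $1/2$. Since $\cP$ is real, the real part of $\mathcal G_0(1+\mathcal E)^{-1}$ has the required properties.
\end{proof}

\subsection{The nonlinear stage}\label{sec:app}

From now on, constants may depend on $M$, except for the constant $c$ in \eqref{dev}.

\subsubsection{Three waves}

Consider the modes
$$z_g=3\beta\in\cC_u,\qquad z_b=(\xi_0,\mu(\xi_0))\in\cC_v,\qquad z_a=z_g+z_b\in\cC_u .$$
Denote their eigenvectors by $\O_g,\O_b,\O_a$ and their phases by $\th_g,\th_b,\th_a$. Their group velocities are $c_g=\l'(3k)$, $c_b=\mu'(\xi_0)$ and $c_a=\l'(\xi_0+3k)$. By strict convexity of $\l$, we have $c_a>c_g$ and
\be\label{vel}
1>c_a>\frac{\l(\xi_0+3k)-\l(3k)}{\xi_0}=\frac{\mu(\xi_0)}{\xi_0}>\th_0>c_b .
\ee
Let $D_a=\d_s+c_a\d_y$, and define $D_b$ and $D_g$ similarly. The three-wave system is
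\be\label{3w}
D_a\sa=\sg\sbb,\qquad D_b\sbb=\bar\sg\sa,\qquad D_g\sg=-\sa\bar\sbb .
\ee
It has the family of solutions
\be\label{homog}
\sa=\sbb=\frac{2re^s}{1+r^2e^{2s}},\qquad \sg=\frac{1-r^2e^{2s}}{1+r^2e^{2s}},\qquad 0\le r\le1 .
\ee
Let $\varsigma=1-\kappa^2/32$, and let $M'$ be a large multiple of $M$. Proposition \ref{prop:3w} gives a second family, which is periodic in $y$, also depends on $r\in[0,1]$, and satisfies $\sa(0,0;1)\ge M'$. In both families, $(\sa,\sbb,\sg-1)$ vanishes for $r=0$, and is $O(e^{\varsigma s})$ with all its derivatives for $s\le0$.

Let $J$ be a small compact interval around a maximum point of $|\d_tg(0,\cdot)|$. Set $G(x)=g(\t,x)$ and $H=\g_0|G|$. If $J$ and $\t_0$ are small enough, then $H\ge\varsigma\G\t$ on $J$, and $G/\t$ and $H/\t$ are bounded on $J$ with all their derivatives.

Choose $\Psi_1,\Psi_2\in C_c^\infty$ with values in $[0,1]$ and with disjoint supports in the interior of $J$. We require that $\Psi_1=1$ on an interval $J_1$ and that $\Psi_2(x_*)=1$ at some point $x_*$. Define $(\sa,\sbb,\sg)(x,s,y)$ as the solution \eqref{homog} with $r=\Psi_1(x)$ on the support of $\Psi_1$, as the second family with $r=\Psi_2(x)$ on the support of $\Psi_2$, and as $(0,0,1)$ elsewhere. All functions of $(s,y)$ will be evaluated at
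\be\label{sy}
s=\frac{H(x)(t-\t)}h,\qquad y=\frac1h\int_{x_*}^xH(x')\,dx'.
\ee

Let $\cS$ be the class of smooth functions $F(t,x,s,y)$, $s\le0$, with the following properties. They are supported in $x\in{\rm supp}\,(\Psi_1+\Psi_2)$, they have the above period in $y$, and each of their derivatives is $O(\langle s\rangle^Ce^{\varsigma s})$ uniformly in $\e$. Set
$$E(t)=\exp\Big(-\frac{\Phi(t)}h-\frac{\G\kappa^2\t(\t-t)}{64h}\Big).$$
For $F\in\cS$, after the substitution \eqref{sy},
\be\label{S}
\|F(t)\|\le C\exp\Big(-\frac{\G\kappa^2\t(\t-t)}{64h}\Big)E(t),\qquad t_0\le t\le\t .
\ee
To see this, expand $F$ in a Fourier series in $y$. By \eqref{rho2}, $\varsigma H\ge\rho(\t)+\G\kappa^2\t/16$. Also $\d_xs=sH'/H=O(|s|)$. Hence the $C^1_x$ norm of the $n$-th coefficient is at most $\langle n\rangle^{-3}$ times the right-hand side of \eqref{S}. On an interval of length $O(\sqrt h)$, the function $y(x)$ differs from an affine function by a function with derivative $O(h^{-1/2})$. By \eqref{Wloc} and modulation invariance, the $n$-th exponential costs only a factor $C\langle n\rangle$. This proves \eqref{S}.

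\subsubsection{The approximate solution}

Let $\varkappa^2=\l(\xi_0+3k)/(3\o)$, and define elements of $\t\cS$ by
$$Y_a=\varkappa G\sa,\qquad Y_b=-\varkappa\g_0^{-1}|G|\sbb,\qquad Y_g=G(\sg-1).$$
Set
$$w_0=Y_ae^{i\th_a}\O_a+Y_be^{i\th_b}\O_b+Y_ge^{i\th_g}\O_g+{\rm c.c.}$$

\begin{lem}\label{lem:app}
There is a real function $w^{\rm ap}$ on $[t_0,\t]$ such that $\mathcal R=\cP w^{\rm ap}-h^{-1}B(w^{\rm ap},w^{\rm ap})$ satisfies $\|\mathcal R\|\le CE$, and
$$\|w^{\rm ap}\|\le C\t E,\qquad \|w^{\rm ap}-w_0\|\le Ch\t E .$$
\end{lem}

\begin{proof}
Let $U^\t$ be $U^{(0)}$ with $g(t,x)$ replaced by $G(x)$. On functions in $\cS$, the operator $h(\d_t+A\d_x)$ acts as $H(\d_s+A\d_y)$, up to a term in $h\cS$. Hence
$$\cT w_0-h^{-1}B(2U^\t+w_0,w_0)=\sum_z\big(h^{-1}F_z+F_z'\big)e^{i\th_z},\qquad F_z,F_z'\in\t\cS .$$
The sum is finite, $F_z'$ collects the terms just discarded, and $z=(\xi,\nu)$ ranges over $\pm z_a,\pm z_b,\pm z_g$ and the frequencies of the products.

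We claim that $F_z$ is orthogonal to $\ker(\cA(\xi)-\nu)$. Zero modes play no role, since $B$ is orthogonal to them. We list the products that fall on a hyperbola.
\begin{itemize}
\item Two $u$-waves feed the $v$ equation, at the frequencies $0$, $\pm z_b$, and $\pm(6\beta+nz_b)$ with $n=0,1,2$. The reverse triangle inequality gives $q_v(6\beta+nz_b)\ge36\o_0^2$. Only $\pm z_b=\pm(z_a-z_g)$ lies on $\cC_v$.
\item A $u$-wave and a $v$-wave feed the $u$ equation. Shifts by $\pm\beta$ are excluded by Lemma \ref{lem:res}(a). The line $z_g+\R z_b$ meets $\cC_u$ only at $z_g$ and $z_a$. This leaves $\pm(z_g+z_b)$ and $\pm(z_a-z_b)$.
\item Two $v$-waves feed both equations, at the frequencies $0$, $\pm2z_b$ and $\pm z_b\pm\beta$. None lies on $\cC_v$, by homogeneity and Lemma \ref{lem:res}(a). None lies on $\cC_u$, by Lemma \ref{lem:res}(b) and because $q_u(z_b)<0$, see \eqref{vel}.
\end{itemize}
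It remains to check the components of $F_{z_a}$, $F_{z_b}$, $F_{z_g}$ along $\O_a,\O_b,\O_g$. They are
$$\begin{aligned}
HD_aY_a+\g_0^2(G+Y_g)Y_b&=\varkappa HG\,(D_a\sa-\sg\sbb),\\
HD_bY_b+\overline{(G+Y_g)}\,Y_a&=-\varkappa|G|^2(D_b\sbb-\bar\sg\sa),\\
HD_gY_g-\g_0^2\varkappa^{-2}Y_a\bar Y_b&=HG\,(D_g\sg+\sa\bar\sbb),
\end{aligned}$$
and they vanish by \eqref{3w}. This proves the claim.

Using partial inverses, we can now set
$$w^{\rm ap}=w_0+hw_1,\qquad w_1=\sum_zi(\cA(\xi)-\nu)^{-1}F_z\,e^{i\th_z}.$$
The corrector cancels the terms $h^{-1}F_z$. What remains in $\mathcal R$ is:
\begin{itemize}
\item the terms $F_z'$, and $h(\d_t+A\d_x)$ applied to the amplitudes of $w_1$, all with amplitudes in $\t\cS$;
\item the term $-B(2U^e+2w_0+hw_1,w_1)$;
\item the term $-2h^{-1}B(U^e-U^\t,w_0)$, in which $\|U^e-U^\t\|\le C(h+\t-t)$.
\end{itemize}
All are $O(E)$ by \eqref{S}. In the last one, the first exponential in \eqref{S} absorbs the factor $\t(\t-t)/h$.
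\end{proof}

\subsection{Proof of the deviation estimates}

For Theorem \ref{th1} we are in case (A) and take $\kappa=1/10$. For Theorem \ref{th2}(ii) we are in case (B), and take $\kappa$ so small that
\be\label{kappa}
\frac14+(1-3\kappa)\frac{\G T^2}2>K .
\ee

\subsubsection{The exact solution}

The function $w=w^{\rm ap}+w^c$ solves \eqref{pert} if
\be\label{wc}
\cP w^c=h^{-1}B(2w^{\rm ap}+w^c,w^c)-\mathcal R .
\ee
Let $\t'=\t-Rh/\t$, where $R$ is a large constant. On $[t_0,\t']$ we solve
$$w^c=\mathcal G\Big({\bf 1}_{[t_0,\t']}\big(h^{-1}B(2w^{\rm ap}+w^c,w^c)-\mathcal R\big)\Big)$$
in the norm $\sup_te^{\Phi/h}\|\cdot\|$. By Lemma \ref{lem:app} and \eqref{rho2},
$$\int_{t_0}^\t e^{\Phi/h}\|\mathcal R\|\,dt\le\frac{Ch}\t,\qquad \frac1h\int_{t_0}^{\t'}\|w^{\rm ap}\|\,dt\le Ce^{-cR},\qquad \frac1h\int_{t_0}^\t e^{-\Phi/h}\,dt\le\frac C\t .$$
Fix $R$ large, independently of $\e$. Since $h/\t=o(\t)$, Proposition \ref{prop:inv} shows that the map is a contraction on a ball of radius $C_*h/\t$. Thus
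$$\|w^c(t)\|\le C_*\frac h\t\,e^{-\Phi(t)/h}\qquad\mbox{on }[t_0,\t'].$$

On $[\t',\t]$ we solve the Cauchy problem for \eqref{wc}. There $I(t,t')\le CR$ and $h^{-1}\int\|w^{\rm ap}\|\,dt\le C$. Proposition \ref{prop:up} and Gronwall's lemma, under the bootstrap assumption $\|w^c\|\le\t$, show that $w^c$ exists up to time $\t$ and is bounded by $C_*h/\t$. With \eqref{Ue}, the solution $U=U^e+w$ satisfies
\be\label{final}
\|(U-U^a-w_0)(\t)\|=o(\t).
\ee

It remains to go back to $t=0$. We have $\|w(t_0)\|\le C_*\t e^{-\Phi(t_0)/h}$ and $I(0,t_0)=3\G\kappa^2\t^2/(2h)$. By \eqref{rho2} and Corollary \ref{cor:nl}, $w$ extends to $[0,t_0]$, and
$$\|w(0)\|\le C_*\t\exp\Big(-(1-3\kappa)\frac{\G\t^2}{2h}\Big).$$
In case (A) this is exponentially small. In case (B), the right-hand side decreases with $\t$ for $\t\ge Tt_\e$, so it is $o(\e^K)$ by \eqref{kappa}. By \eqref{Ue}, the perturbation $\phi=(U^e-U^a)(0)+w(0)$ satisfies $\|\phi\|=o(\e^K)$.

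\subsubsection{Lower bounds}

On $J_1$ at time $\t$, \eqref{homog} gives $\sa=\sbb=1$ and $\sg=0$. In particular, the third harmonic predicted by the WKB solution has been extinguished there. The $v_2$ component of $w_0(\t)$ on $J_1$ is $-2\varkappa\g_0^{-1}|G|\cos\th_b$. Its $L^2(J_1)$ norm is at least $3c\t$, for some $c>0$ independent of $M$ and $\t$.

Next, multiply the $u_2$ component of $w_0(\t)$ by $e^{-i\th_a}$ and average over $|x-x_*|\le\e^{3/4}$. The amplitudes vary by $o(\t)$ on this interval. The wavenumbers $\pm3k$ and $\pm(3k+\xi_0)$ are distinct. The average is therefore $Y_a(\t,x_*)+o(\t)$. Moreover, if $M'/M$ is large enough,
$$|Y_a(\t,x_*)|\ge\varkappa|G(x_*)|M'\ge3M\t .$$
By \eqref{final} and \eqref{emb}, the estimates \eqref{dev} hold with $2c$ and $2M$.

Finally, for fixed $\e$ the solution depends continuously on its datum in $X$, and $C_c^\infty$ is dense in $X$. We may therefore take $\phi\in C_c^\infty$. This proves Theorem \ref{th1} and Theorem \ref{th2}(ii). \qed

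\appendix

\section{The function space}\label{app:X}

The norms \eqref{norm} are Wiener amalgam norms \cite{Fe}. Let $\tilde\chi\in C_c^\infty(-2,2)$ equal $1$ on $[-1,1]$, and let $\tilde\chi_j=\tilde\chi(x/\ell-j)$. Write $[a_j]=\sup|a_j|+(\ell\sum|a_j|^2)^{1/2}$. The constants below are independent of $\ell\le1$.

The norm of $W$ is invariant under dilations and modulations, and $|\psi|_W^2\le C|\psi|_{L^2}|\psi'|_{L^2}$. If $\psi$ is supported in an interval of length $4\ell$, this gives
\be\label{Wloc}
|\psi|_W\le C\big(|\psi|_{L^\infty}+\ell|\psi'|_{L^\infty}\big).
\ee
The supports of the cut-off functions have bounded overlap. Hence, if each $w_j$ is supported in the support of $\tilde\chi_j$,
\be\label{patch}
\big[|\tilde\chi_jw|_W\big]\le C\|w\|_\ell,\qquad \Big\|\sum_jw_j\Big\|_\ell\le C\big[|w_j|_W\big].
\ee
The same argument shows that the norms at scales $\ell$ and $L\ell$ are equivalent, with constants depending on $L$. The algebra property follows from $|\chi_jww'|_W\le|\chi_jw|_W|\tilde\chi_jw'|_W$.

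The first inequality in \eqref{emb} follows from $W\subset L^\infty$. For the second, use $|\chi_jw|_W\le C|w|_{H^1}$ and
$$\ell\,|\chi_jw|_W^2\le C\int_{|x-j\ell|\le\ell}\big(|w|^2+\ell^2|w'|^2\big)\,dx .$$
Truncation of $\sum\chi_jw$ and mollification show that $C_c^\infty$ is dense.

The group $e^{-it\cA(\e D)/\e}$ is isometric on $W$ and propagates supports at speed at most $1$. It is therefore strongly continuous on $X$, and
\be\label{group}
\|e^{-it\cA(\e D)/\e}w\|_\ell\le C(1+|t|/\ell)\|w\|_\ell\le Ce^{|t|/\ell}\|w\|_\ell .
\ee
Consequently \eqref{KG} is locally well-posed in $X$ in both time directions, and a solution continues as long as its norm stays bounded.

\section{Bounds for the symbolic flow}\label{app:ode}

\begin{lem}\label{lem:ode}
Let $\bM$ be as in \eqref{ode}, with the sign $+$, any $\Delta\in\R$, and $q$ satisfying \eqref{q}. If $\t$ and $\sqrt h/\t$ are small enough, there are kernels $\mathsf G,\mathsf G'$ on $[t_0,\t]^2$ such that
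$$(\d_t-h^{-1}\bM(t))\mathsf G(t,t')=\delta(t-t'){\rm Id}+\mathsf G'(t,t')$$
and
$$|\mathsf G|+\t|\mathsf G'|\le C\exp\Big(\frac1h\int_{t'}^t\rho-\frac{c|t-t'|}{\sqrt h}\Big).$$
The constants are independent of $\Delta$, $q$, $\t$ and $h$, and the kernels depend measurably on $\Delta$ and $q$.
\end{lem}

\begin{proof}
We have $\bM^2=d(t)\,{\rm Id}$, with $d=|q|^2-\Delta^2$. By \eqref{q} and \eqref{rho},
\be\label{convex}
\frac{\rm d}{{\rm d}t}(\rho^2-d)\ge\G^2\Big(2t+\frac{\kappa^2\t}4\Big)-2\G^2t\Big(1+\frac{\kappa^2}{16}\Big)\ge\frac{\G^2\kappa^2\t}8 .
\ee
We distinguish two cases.

\smallskip
\emph{The case $d(t_0)\le\rho(t_0)^2/2$.} Write $d_\pm=\max(\pm d,0)$. By \eqref{convex} and \eqref{rho2}, $\sqrt{d_+}\le\rho-3c\t$ on $[t_0,\t]$, for some $c>0$. We use the classical method of frozen coefficients \cite{Co}. For fixed $t$ and $\sigma\ge0$,
$$e^{\sigma\bM}=\cosh(\sigma\sqrt d)+\bM\,\frac{\sinh(\sigma\sqrt d)}{\sqrt d},\qquad |\bM|\le2|q|+\sqrt{d_-}.$$
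It follows that
$$|e^{\sigma\bM}|\le(2+2|q|\sigma)e^{\sigma\sqrt{d_+}}\le C_1e^{\sigma(\rho-2c\t)}.$$
Fix $R$ with $C_1\le e^{cR/2}$. On an interval of length at most $Rh/\t$, both $\bM$ and $\rho$ vary by $O(h/\t)=o(\t)$. By Gronwall's lemma, the forward propagator over such an interval is at most $C_1\exp\big(h^{-1}\int(\rho-3c\t/2)\big)$. Concatenating intervals gives the bound $C_1\exp\big(h^{-1}\int(\rho-c\t)\big)$ over any interval. Take for $\mathsf G$ the forward propagator, and $\mathsf G'=0$. The estimate follows since $\t/h\ge h^{-1/2}$.

\smallskip
\emph{The case $d(t_0)>\rho(t_0)^2/2$.} Here $|q(t_0)|\ge\G t_0/2$, so $|\dot q(0)|\ge\G/4$ for small $\t$. Then $\d_t|q|^2=2t|\dot q(0)|^2+O(t^2)>0$. Hence $d\ge c\t^2$ on $[t_0,\t]$, and $|\bM|\le C\t$. The spectral projectors $\pi_\pm=(1\pm\bM/\sqrt d)/2$ are bounded, and $|\dot\pi_\pm|\le C/\t$.

Let $t_*$ be the zero of the increasing function $\rho^2-d$. If this function is positive throughout, set $t_*=t_0$; if it is negative throughout, set $t_*=\t$. By \eqref{convex}, and since $\rho+\sqrt d\le C\t$,
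\be\label{cross}
\rho-\sqrt d\ge c(t-t_*)\ \mbox{ for }t>t_*,\qquad \sqrt d-\rho\ge c(t_*-t)\ \mbox{ for }t<t_* .
\ee
Let $k_-$ be the Green's function of $\d_t+\sqrt d/h$ with zero datum at $t_0$. Let $k_+$ be that of $\d_t-\sqrt d/h$ with zero datum at $t_*$:
$$k_+(t,t')=\big({\bf 1}_{t_*<t'<t}-{\bf 1}_{t<t'<t_*}\big)\exp\Big(\frac1h\int_{t'}^t\sqrt d\Big).$$
By \eqref{cross},
$$|k_+(t,t')|\le\exp\Big(\frac1h\int_{t'}^t\rho-\frac{c(t-t')^2}{2h}\Big),$$
which implies the required bound for $k_+$. The bound for $k_-$ follows from $\rho\ge c\t$. It now suffices to take
$$\mathsf G=\sum_\pm k_\pm(t,t')\pi_\pm(t)\pi_\pm(t'),\qquad \mathsf G'=\sum_\pm k_\pm(t,t')\dot\pi_\pm(t)\pi_\pm(t').\qedhere$$
\end{proof}

\section{Large solutions of the three-wave system}\label{app:3w}

\begin{prop}\label{prop:3w}
Assume $c_a>\max(c_b,c_g)$. Let $0<\varsigma<1$ and $M'>0$. There is a smooth family $(\sa,\sbb,\sg)(s,y;r)$, $0\le r\le1$, of solutions of \eqref{3w}, with a common period in $y$, such that:
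\begin{itemize}
\item[\rm(a)] $(\sa,\sbb,\sg-1)$ vanishes for $r=0$, and is $O(e^{\varsigma s})$ for $s\le0$ together with all its derivatives in $(s,y,r)$, uniformly in $(y,r)$;
\item[\rm(b)] $\sa(0,0;1)\ge M'$.
\end{itemize}
\end{prop}

\begin{proof}
We have $D_g=\alpha D_b+(1-\alpha)D_a$, with $\alpha=(c_a-c_g)/(c_a-c_b)>0$. Let $\nu(\zeta)=\alpha\zeta+(1-\alpha)\zeta^{-1}$, and
$$Z=\big\{\zeta:\ |\zeta|=1,\ \ {\rm Re}\,\zeta\ge\varsigma,\ \ {\rm Im}\,\zeta\in\mathbb Q\cap[0,1]\big\}.$$
Take distinct points $\zeta_1,\dots,\zeta_n$ in $Z$. The numbers $\nu_j=\nu(\zeta_j)$ have the distinct positive real parts ${\rm Re}\,\zeta_j$.

Let $X_j=r\exp(E_js+K_jy)$, with $E_j+c_bK_j=\zeta_j$ and $E_j+c_aK_j=\zeta_j^{-1}$. Then
$$D_bX_j=\zeta_jX_j,\qquad D_aX_j=\zeta_j^{-1}X_j,\qquad D_gX_j=\nu_jX_j .$$
Moreover $K_j=-2i\,{\rm Im}\,\zeta_j/(c_a-c_b)$ and ${\rm Re}\,E_j={\rm Re}\,\zeta_j\ge\varsigma$. In particular the $X_j$ have a common period in $y$.

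Define the column vectors $\psi_1=(X_j)$, $\psi_2=(X_j/\zeta_j)$, $\psi_3=(1,\dots,1)$, and the Hermitian matrix
$$S_{jl}=\frac1{\nu_j+\bar\nu_l}+\frac{X_j\bar X_l}{\zeta_j+\bar\zeta_l}.$$
This is the Gram matrix of the functions $(e^{-\nu_jx},X_je^{-\zeta_jx})$ in $L^2(0,\infty)^2$. It is bounded below by its value at $r=0$, which is positive definite. Set
$$\sa=\psi_3^*S^{-1}\psi_1,\qquad \sbb=\psi_3^*S^{-1}\psi_2,\qquad \sg=1-\psi_2^*S^{-1}\psi_1 .$$
Then $(\sa,\sbb,\sg-1)$ is a smooth function of $(X_j)\in\mathbb C^n$ which vanishes at $0$. This gives (a).

\smallskip
\emph{The equations.} With $\mathsf N={\rm diag}(\nu_j)$, we have
$$D_a\psi_1=\psi_2,\qquad D_b\psi_2=\psi_1,\qquad D_g\psi_1=\mathsf N\psi_1,\qquad D_g\psi_2=\mathsf N\psi_2,$$
$$D_aS=\psi_2\psi_2^*,\qquad D_bS=\psi_1\psi_1^*,\qquad D_gS=\mathsf NS+S\mathsf N^*-\psi_3\psi_3^* .$$
Therefore
$$\begin{aligned}
D_a\sa&=\psi_3^*S^{-1}\psi_2\,(1-\psi_2^*S^{-1}\psi_1)=\sbb\sg,\\
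D_b\sbb&=\psi_3^*S^{-1}\psi_1\,(1-\psi_1^*S^{-1}\psi_2)=\sa\bar\sg,\\
D_g\sg&=-\psi_2^*S^{-1}\big(S\mathsf N^*+\mathsf NS-D_gS\big)S^{-1}\psi_1=-\bar\sbb\sa .
\end{aligned}$$

\smallskip
\emph{The amplitude.} At $(s,y,r)=(0,0,1)$ we have $\psi_1=\psi_3$. Hence
$$\sa(0,0;1)=\psi_3^*S^{-1}\psi_3=\sup_{0\ne c\in\mathbb C^n}\frac{|\sum_jc_j|^2}{\big|\sum_jc_j(e^{-\nu_jx},e^{-\zeta_jx})\big|^2_{L^2(0,\infty)^2}}.$$
Suppose that this is less than $M'$ for every finite subset of $Z$. The linear form which takes the value $1$ on each $(e^{-\nu(\zeta)x},e^{-\zeta x})$, $\zeta\in Z$, is then bounded on their span. By the Riesz theorem, there are $F_1,F_2\in L^2(0,\infty)$ such that
$$\int_0^\infty F_1(x)e^{-\nu(\zeta)x}\,dx+\int_0^\infty F_2(x)e^{-\zeta x}\,dx=1\qquad\mbox{for all }\zeta\in Z .$$
For real $\zeta\ge1$ we have $\nu(\zeta)=\zeta^{-1}+\alpha(\zeta-\zeta^{-1})>0$. The left-hand side is therefore holomorphic in a connected neighborhood of $[1,\infty)$. Since $Z$ accumulates at $1$, the identity holds on all of $[1,\infty)$. But $\nu(\zeta)\to+\infty$ as $\zeta\to+\infty$, so both integrals tend to $0$. This contradiction proves (b).
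\end{proof}

\end{document}
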